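\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}{\mathfrak}

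\title{Negligible orbits and the local doubling method for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginzburg and Hundley found a doubling integral for the standard $L$-function of $G_2$. Its kernel is a Fourier coefficient of a degenerate Eisenstein series on $E_8$. We prove local multiplicity one and the local functional equation for this integral over every non-archimedean local field of characteristic zero. Multiplicity one holds outside an explicit set of at most six values of $q^{-s}$. This set is empty for supercuspidal representations. The functional equation defines a gamma factor for every irreducible representation of $G_2\times\mathrm{GL}_1$, generic or not. This factor depends only on the cuspidal support and is stable under highly ramified twists. The proofs rest on a general theorem about doubling constructions attached to even nilpotent orbits. If the associated Spaltenstein variety is connected, then every orbit other than the main one is negligible.
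\end{abstract}

\section{Introduction}

The doubling method of Piatetski-Shapiro and Rallis \cite{PSR87} represents the standard $L$-function of every cuspidal representation of a classical group $G$. Its local theory starts from a uniqueness theorem. For an irreducible representation $\sigma$ and almost all $s$, a degenerate principal series has exactly one equivariant map to $\sigma^\vee\boxtimes\sigma$, up to scalars \cite{HKS96}. This gives a local functional equation, and hence the gamma factors of Lapid and Rallis \cite{LR05}. Their stability is due to Rallis and Soudry \cite{RS05} and Brenner \cite{B08}. For the generalized doubling method, uniqueness was proved by Gourevitch and Kaplan \cite{GK23}, and the local factors were constructed by Cai, Friedberg and Kaplan \cite{CFK22}. Hou \cite{H26} refined this uniqueness theorem to a computation of coinvariants. All of these results concern groups of classical type.

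Ginzburg and Hundley \cite{GH15} found a doubling integral for the exceptional group $G_2$. They take the Fourier coefficient of an Eisenstein series on $E_8$ along the nilpotent orbit $2A_2$, and integrate it against cusp forms on $G_2\times G_2$. They unfold this integral by a computer enumeration of double cosets, and they evaluate its unramified factors. To our knowledge, the uniqueness theorem, the continuation of the ramified integrals and the local functional equation have remained open.

The other known constructions do not fill this gap. The integral of Ginzburg \cite{G93} applies only to generic representations. The integral of Gurevich and Segal \cite{GuS15} unfolds to a model that is not unique. Gan and Savin \cite{GS23} define gamma factors for $G_2\times\mathrm{GL}_r$ by transfer to $\mathrm{GL}_7$, without a zeta integral on $G_2$.

We prove the missing local results over non-archimedean fields of characteristic zero (Theorems~\ref{main} and~\ref{gamma}). They follow from a structure theorem for the orbits in a general doubling construction (Theorem~\ref{negligible}).

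\subsection{The main theorem}

Let $F$ be a non-archimedean local field of characteristic zero, with residue field of cardinality $q$. Fix a nontrivial additive character $\psi$ of $F$. Let $\bfS$ be the split group of type $E_8$, with the Bourbaki numbering of simple roots. Let $P$ be the maximal parabolic subgroup attached to $\alpha_2$. Let $\lambda$ be the corresponding fundamental weight, viewed as a character of $P$. Then $\delta_P=|\lambda|^{17}$. For a character $\chi$ of $F^\times$, put $\chi_s:=\chi|\cdot|^s$ and
\[
I(\chi_s):=\Ind_P^{\bfS}(\chi_s\circ\lambda).
\]

Let $U$ be the unipotent radical of the maximal parabolic subgroup attached to $\alpha_1$. Let $\psi_U=\psi\circ\nu$ be the character of \cite[Section~2.2]{GH15}, where $\nu:U\to\mathbb G_a$ is a homomorphism in general position. The connected stabilizer of $\nu$ in the Levi subgroup is $H=G\times G$, with $G$ split of type $G_2$. Thus
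\[
J(\chi_s):=J_{U,\psi_U}\bigl(I(\chi_s)\bigr)
\]
is a representation of $G\times G$. The main orbit contributes a submodule $C_c^\infty(G)$; see (\ref{sequence}).

Let $\sigma$ be an irreducible representation of $G$, with cuspidal support $(L,\tau)$. Let $\omega_\tau$ be the central character of $\tau$. By a \emph{short coroot} we mean the coroot of a long root. Define
\begin{equation}\label{badset}
\calB(\sigma,\chi):=\bigl\{q^{-s}:\ \omega_\tau\circ\alpha=\chi_{s+1/2}\text{ for some short coroot }\alpha\text{ central in }L\bigr\}.
\end{equation}
This set has at most six elements. It is empty unless $L$ is a torus or a Levi subgroup of a Heisenberg parabolic subgroup.

\begin{maintheorem}\label{main}
Let $\sigma$ be an irreducible representation of $G_2(F)$, and suppose that $q^{-s}\notin\calB(\sigma,\chi)$. Then the inclusion $C_c^\infty(G)\subset J(\chi_s)$ induces an isomorphism
\[
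\sigma\simeq\bigl(J(\chi_s)\otimes\sigma\bigr)_{G\times1}
\]
of representations of the second factor. In particular, for irreducible $\pi$,
\[
\dim\Hom_{G\times G}\bigl(J(\chi_s),\sigma^\vee\boxtimes\pi\bigr)=
\begin{cases}1,&\pi\simeq\sigma,\\0,&\pi\not\simeq\sigma.\end{cases}
\]
\end{maintheorem}

Remark~\ref{sharp} shows that the first assertion can fail at all six exceptional values.

\subsection{Gamma factors}

We replace $P$ by the conjugate that corresponds to the base point of the main orbit. Put $\Lambda:=\bbC[q^s,q^{-s}]$. A \emph{section} is an element of $I(\chi_s)$ formed with coefficients in $\Lambda$. For a section $\phi$ and vectors $v\in\sigma$, $v^\vee\in\sigma^\vee$, the local integral of \cite{GH15} is
\begin{equation}\label{zeta}
Z(\phi,v,v^\vee):=\int_G\int_{(U\cap P)\backslash U}\phi\bigl(u(g,1)\bigr)\,\psi_U(u)^{-1}\,\langle\sigma(g)v,v^\vee\rangle\,du\,dg.
\end{equation}
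Let $M:I(\chi_s)\to I(\chi_s^{-1})$ be the standard intertwining operator. Let $\gamma(s,\chi,\psi)$ and $\epsilon(s,\chi,\psi)$ be Tate's local factors.

\begin{maintheorem}\label{gamma}
Let $\sigma$ be an irreducible representation of $G_2(F)$. The integral (\ref{zeta}) converges absolutely for $\operatorname{Re}s\gg0$. It is a rational function of $q^{-s}$ whose poles in $\bbC^\times$ lie in $\calB(\sigma,\chi)$. There is a nonzero rational function $\Gamma(s,\sigma,\chi)$ of $q^{-s}$ such that
\begin{equation}\label{FE}
Z(M\phi,v,v^\vee)=\Gamma(s,\sigma,\chi)\,Z(\phi,v,v^\vee)
\end{equation}
for all $\phi$, $v$ and $v^\vee$. Define
\begin{equation}\label{gammadef}
\gamma(s,\sigma\times\chi,\psi):=\frac{\Gamma(s-\frac12,\sigma,\chi)}{\Gamma(s-\frac12,\one,\chi)}\prod_{j=-3}^{3}\gamma(s+j,\chi,\psi).
\end{equation}
This factor has the following properties.
\begin{enumerate}
\item[(a)] It depends on $\sigma$ only through the cuspidal support $(L,\tau)$. It is rational on each Bernstein component.
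\item[(b)] We have $\gamma(s,\sigma\times\chi,\psi)\,\gamma(1-s,\sigma\times\chi^{-1},\psi^{-1})=1$.
\item[(c)] If $\sigma$ has a nonzero Iwahori fixed vector and $\chi$ is unramified, then it equals the Artin factor $\gamma(s,\chi,\psi)\prod_\alpha\gamma(s,\chi\cdot(\tau\circ\alpha),\psi)$. Here $\alpha$ runs over the six short coroots.
\item[(d)] If the conductor of $\chi$ is sufficiently large in terms of $\sigma$, then it equals $\epsilon(s,\chi,\psi)^7$.
\end{enumerate}
\end{maintheorem}

Formula (\ref{gammadef}) normalizes $M$ so that the trivial representation has its Artin factor.

\subsection{The negligible orbits}\label{data}

Piatetski-Shapiro and Rallis impose two conditions on a doubling construction. There is a main orbit with diagonal stabilizer, and all other orbits are negligible. The second condition is usually checked by listing the orbits. We deduce it from the first, a dimension equation and a connectedness condition.

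Let $\bfS$ now be any connected semisimple group over $F$. Let $P$ be a parabolic subgroup that is maximal over $\overline F$. Let $\lambda$ be a nontrivial dominant $F$-character of $P$. Put $X:=\bfS/P$. For $x\in X$, let $P_x$ be its stabilizer, $\fr n_x$ the nilradical of $\fr p_x$, and $\lambda_x$ the character of $P_x$ conjugate to $\lambda$.

Let $(e,h,f)$ be an $\fr{sl}_2$-triple in $\fr s(F)$, possibly zero. Assume that $h/2$ is the derivative of a cocharacter $\eta$ of $\bfS$. Let $\fr s=\bigoplus_j\fr s_j$ be the grading by $\eta$. Let $U$ be the group with Lie algebra $\bigoplus_{j>0}\fr s_j$. The Killing pairing with $f$ is the derivative of a homomorphism $\nu:U\to\mathbb G_a$. Let $G$ be a split connected semisimple group, and let $H=G\times G$ be a subgroup of $\bfS$ centralizing the triple. Put
\[
R:=U\rtimes H,\qquad R_1:=U\rtimes(G\times1).
\]
We extend $\nu$ to $R$ by making it trivial on $H$.

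A point $x\in X$ is \emph{relevant} if $\nu$ is trivial on its stabilizer $U_x$. Let $H_{[x]}=R_x/U_x$ be the stabilizer in $H$ of the orbit $Ux$. Put $G_{[x]}:=\{g\in G:(g,1)\in H_{[x]}\}$. If $x$ is relevant, the restrictions of $\nu$ and $\lambda_x$ to $R_x$ descend to $H_{[x]}$. We always understand $\nu$ and $\lambda_x$ on $H_{[x]}$ and $G_{[x]}$ in this sense.

We call these objects a \emph{doubling datum} if the following conditions hold.
\begin{enumerate}
\item[(D1)] We have $\dim X=\dim U+\dim G$.
\item[(D2)] There is a relevant point $x_0\in X(F)$ with $R_{x_0}=U_{x_0}\rtimes G^\Delta$, where $G^\Delta\subset H$ is the diagonal.
\item[(D3)] The Spaltenstein variety $X^f:=\{x\in X:f\in\fr n_x\}$ is connected.
\end{enumerate}
The \emph{main orbit} is $X_0:=Rx_0$. It need not be open in $X$. In the case of $E_8$ it has codimension seven.

\begin{maintheorem}\label{negligible}
Fix a doubling datum, and let $x\in X(F)$ be a relevant point outside $X_0$. Then $\nu$ is trivial on $G_{[x]}$. There are a proper parabolic subgroup $Q=LN$ of $G$ and a central cocharacter $a$ of $L$, both defined over $F$, such that
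\[
a(\Gm)N\subset G_{[x]}\qquad\text{and}\qquad\langle\lambda_x,a\rangle\ne0.
\]
\end{maintheorem}

The inclusion of $N$ is the condition used in global unfolding. The cocharacter $a$ is what the local theory needs in addition. It acts on the contribution of $x$ by a character that varies with $s$.

The proof uses the Whittaker reduction of a twisted cotangent bundle of $X$. This reduction is an affine variety, so invariant functions separate its closed orbits. The use of moment maps to control stabilizers goes back to Knop \cite{K90}.

The passage from Theorem~\ref{negligible} to Theorem~\ref{main} is the separation of central characters used in \cite{HKS96,GK23,H26}. The formulation in terms of coinvariants is that of \cite{H26}. We carry out the separation with an element of the Bernstein center that annihilates all boundary terms. The same element gives rationality and the functional equation. For the classical doubling integrals in families, see \cite{Gi21}. Stability is proved with a vector localized at one coadjoint point, in the sense of the orbit method \cite{NV21}. These arguments apply to general doubling data; see Theorems~\ref{identity}, \ref{functional} and~\ref{stable}.

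\subsection{Further directions}

We expect (\ref{gammadef}) to agree with the factor of \cite{GS23} for all $\sigma$ and $\chi$. We do not prove this. Our explicit evaluations are those in parts (c) and (d) of Theorem~\ref{gamma}. We also do not treat archimedean fields.

\paragraph{Organization.}
Section~\ref{orbits} proves Theorem~\ref{negligible} and verifies (D1)--(D3) for $E_8$. Section~\ref{terms} computes the boundary terms and constructs their annihilator. Section~\ref{local} proves Theorem~\ref{main} and the functional equation. Section~\ref{stability} proves stability and completes the proof of Theorem~\ref{gamma}.

\subsection{Notation and conventions}

Let $\mathcal O$ be the ring of integers of $F$, and let $\varpi$ be a uniformizer. In geometric statements, varieties are identified with their $\overline F$-points. In statements about representations and integrals, group symbols denote groups of $F$-points. Lie algebras are denoted by gothic letters. We identify $\fr s$ and $\fr g$ with their duals by their Killing forms.

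Representations of $p$-adic groups are smooth. The functor $\Ind$ is normalized parabolic induction, and $\ind$ is unnormalized compact induction. In both cases the group acts by right translation. The twisted Jacquet functor $J_{U,\psi_U}$ is unnormalized.

For a doubling datum, we take $P=P_{x_0}$ and define $I(\chi_s)$, $J(\chi_s)$ and $Z$ by the formulas above. Let $V$ be the irreducible algebraic representation of $\bfS$ of highest weight $\lambda$. The group $P_x$ is the stabilizer of a line in $V$, on which it acts by $\lambda_x$.

\section{The relevant orbits}\label{orbits}

We fix a doubling datum. The arguments of this section are valid over any field of characteristic zero.

\subsection{A twisted cotangent bundle}

The following lemma is a variant of Luna's criterion \cite{L75} for the nonreductive group $R$.

\begin{lemma}\label{closed}
Let $R$ act on an affine variety. Let $w$ be a point with stabilizer $U'\rtimes G^\Delta$, where $U'\subset U$. Then $Rw$ is closed.
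\end{lemma}

\begin{proof}
Consider the ideal of $\overline{Rw}\smallsetminus Rw$ in the coordinate ring of $\overline{Rw}$. It is nonzero and $R$-stable. Its space $\fr a$ of $U$-invariants is therefore nonzero. Restriction embeds $\fr a$ in $\overline F[H/G^\Delta]=\overline F[G]$. The image is stable under left and right translations, so it contains all matrix coefficients of some irreducible representation of $G$. It is closed under products, so it contains the determinant of this representation. The determinant is $1$, since $G$ is semisimple. Thus the ideal is the unit ideal.
\end{proof}

Define
\[
\calT:=\{(x,\xi,y)\in X\times\fr s^*\times\mathbb A^1:\ \xi|_{\fr p_x}=y\,d\lambda_x\}.
\]
This is a vector bundle over $X$. Let $\calT_1$ be the subvariety $y=1$. Its fiber over $x$ is $\xi_x+\fr n_x$, where $\xi_x$ is semisimple and its centralizer is a Levi subgroup of $P_x$. The unipotent radical of $P_x$ acts simply transitively on this fiber. Hence $(x,\xi)\mapsto\xi$ identifies $\calT_1$ with a semisimple adjoint orbit. In particular, $\calT_1$ is affine. Put
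\[
\calM:=\{(x,\xi)\in\calT_1:\ \xi|_{\fr u}=d\nu\}.
\]
This is an affine $R$-variety.

We use two facts about the Slodowy slice $f+\fr s^e$; see \cite[Section~2]{GG02}. It is transverse to the adjoint orbits. The action map
\[
U\times(f+\fr s^e)\longrightarrow f+\fr u^\perp
\]
is an isomorphism. Let $Y\subset\calT_1$ be the inverse image of the slice. It is stable under $H$, and
\begin{equation}\label{product}
\calM\simeq U\times Y.
\end{equation}
In particular, $U$ acts freely on $\calM$.

\begin{lemma}\label{irreducible}
The variety $\calM$ is irreducible of dimension $\dim U+2\dim G$.
\end{lemma}

\begin{proof}
The variety $\calM$ is nonempty because $x_0$ is relevant. Let $\mathcal Y\subset\calT$ be the inverse image of the slice. By transversality, $\mathcal Y$ and $Y$ are smooth of codimension $2\dim U$ in $\calT$ and $\calT_1$, respectively. Thus $\dim Y=2\dim G$ by (D1).

The group $\Gm$ acts on $\mathcal Y$ by
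\[
t\cdot(x,\xi,y):=\bigl(\eta(t)x,\ t\Ad(\eta(t))\xi,\ ty\bigr).
\]
This action contracts the slice to $f$, and $X$ is projective. Every point therefore has a limit in $X^f\times\{(f,0)\}$ as $t\to0$. By (D3), $\mathcal Y$ is connected, and hence irreducible. Its open subset $y\ne0$ is isomorphic to $Y\times\Gm$. Thus $Y$ is irreducible, and (\ref{product}) gives the lemma.
\end{proof}

Let $\calM_x$ be the fiber of $\calM$ over $x\in X$. It is nonempty exactly when $x$ is relevant. In that case it is a translate of $(\fr p_x+\fr u)^\perp$, and (D1) gives
\begin{equation}\label{fiberdim}
\dim\calM_x=\dim G+\dim U_x.
\end{equation}
Let $\mu=(\mu_1,\mu_2):\calM\to\fr h^*=\fr g^*\times\fr g^*$ be the restriction of $\xi$ to $\fr h$. Since $\xi|_{\fr r}-d\nu$ lies in $(\fr r/\fr u)^*$, the map $\mu$ is $U$-invariant and $H$-equivariant. Linear forms on $\fr p_x$ and $\fr r$ have a common extension if and only if they agree on $\fr r_x$. For relevant $x$, it follows that
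\begin{equation}\label{image}
\mu(\calM_x)=\{\zeta\in\fr h^*:\ \zeta|_{\fr h_{[x]}}=d\lambda_x-d\nu\}.
\end{equation}

\begin{proposition}\label{moment}
The following assertions hold.
\begin{enumerate}
\item[(a)] Every relevant point lies in the closure of $X_0$.
\item[(b)] We have $p(\mu_1)=p(-\mu_2)$ on $\calM$ for every invariant polynomial $p$ on $\fr g^*$.
\item[(c)] There is an $F$-rational $\xi_0\in\fr s^*$, fixed by $G^\Delta$, with $\xi_0|_{\fr p}=d\lambda$ and $\xi_0|_{\fr r}=d\nu$.
\item[(d)] If $(x,\xi)\in\calM$ and $\mu_1(x,\xi)=0$, then $x\in X_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\calM_0$ be the inverse image of $X_0$ in $\calM$. It is locally closed. We have $\dim X_0=\dim U-\dim U_{x_0}+\dim G$. By (\ref{fiberdim}) and Lemma~\ref{irreducible}, $\calM_0$ is dense and open in $\calM$. This proves (a).

Both $\lambda$ and $\nu$ are trivial on $G^\Delta$. By (\ref{image}), $\mu(\calM_{x_0})$ is the antidiagonal of $\fr g^*\times\fr g^*$. Assertion (b) follows by equivariance and density.

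The map $\mu_1:\calM_{x_0}\to\fr g^*$ is affine and surjective. Its fibers have dimension $\dim U_{x_0}$, and $U_{x_0}$ acts freely on them. Each fiber is therefore a single $U_{x_0}$-orbit. The reductive group $G^\Delta$ acts on the zero fiber by affine transformations defined over $F$. It has a rational fixed point $\xi_0$. This proves (c).

The stabilizer of $(x_0,\xi_0)$ in $R$ is $G^\Delta$. Its orbit $\Sigma$ is closed in $\calM$ by Lemma~\ref{closed}. Put $D:=\calM\smallsetminus\calM_0$. The sets $\Sigma\cap Y$ and $D\cap Y$ are disjoint, closed and $H$-stable in the affine variety $Y$. An $H$-invariant regular function separates them. By (\ref{product}), we obtain an $R$-invariant regular function on $\calM$ that equals $1$ on $\Sigma$ and $0$ on $D$.

On $\calM_{x_0}$, this function is constant along the fibers of $\mu_1$. There it has the form $p\circ\mu_1$, for an invariant polynomial $p$ with $p(0)=1$. By invariance and density, it equals $p\circ\mu_1$ on all of $\calM$. Hence $\mu_1$ has no zero on $D$. This proves (d).
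\end{proof}

\subsection{Stabilizers}

\begin{proof}[Proof of Theorem~\ref{negligible}]
Let $Q_1$ be the first projection of $H_{[x]}$. We first show that $Q_1$ is parabolic. Choose $(\zeta_1,\zeta_2)\in\mu(\calM_x)$, and let $\zeta\in\fr q_1^\perp$. By (\ref{image}), the point $(\zeta_1+t\zeta,\zeta_2)$ lies in $\mu(\calM_x)$ for every $t$. By Proposition~\ref{moment}(b), every invariant polynomial is constant on the line $\zeta_1+t\zeta$. Taking leading coefficients shows that $\zeta$ is nilpotent.

The Killing form therefore vanishes on $\fr q_1^\perp$, so $\fr q_1^\perp\subset\fr q_1$. Thus $\fr q_1^\perp$ is an ideal of $\fr q_1$ consisting of nilpotent elements. It lies in the nilradical of a Borel subalgebra. Taking orthogonal complements shows that $\fr q_1$ contains this Borel subalgebra.

The group $Q_1$ is defined over $F$ and $G$ is split. We may therefore choose a split maximal torus and a Borel subgroup $T\subset B\subset Q_1$ over $F$. The group $G_{[x]}$ is normal in $Q_1$. The restrictions of $\nu$ and $\lambda_x$ to $G_{[x]}$ are invariant under conjugation by $Q_1$, since both extend to $H_{[x]}$. Put $T':=(G_{[x]}\cap T)^\circ$. Then $\fr g_{[x]}$ is the sum of $\fr t'$ and some root spaces. By $T$-invariance, $d\nu$ and $d\lambda_x$ vanish on these root spaces. Also, $\nu$ is trivial on the torus $T'$. Since the characteristic is zero, $\nu$ is trivial on $G_{[x]}$.

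Suppose that $d\lambda_x$ vanishes on $\fr g_{[x]}$. Then $d\lambda_x-d\nu$ factors through the second projection of $\fr h_{[x]}$. By (\ref{image}), $\mu_1$ has a zero on $\calM_x$. This contradicts Proposition~\ref{moment}(d). Hence there is a cocharacter $a$ of $T'$ with $\langle\lambda_x,a\rangle\ne0$.

Let $Q=LN$ be the standard parabolic subgroup for which the simple roots of $L$ are the simple roots that vanish on $a$. It is proper, and $a$ is central in $L$. For every other simple root $\beta$, we have $\fr g_\beta=[\fr t',\fr g_\beta]\subset\fr g_{[x]}$. These root spaces generate $\fr n$ as an ideal of $\fr b$. Since $B$ normalizes $G_{[x]}$, we obtain $N\subset G_{[x]}$.
\end{proof}

\subsection{The datum in $E_8$}\label{E8}

We return to the groups of Theorem~\ref{main}. Here $\eta$ is the first fundamental coweight, $f$ lies in the orbit $2A_2$, and $H$ is the connected centralizer of the triple. Condition (D1) reads $92=78+14$. Condition (D2) is proved by Ginzburg and Hundley for the point $x_0$ given by their element $w_0z$; see the last two lemmas in the proof of \cite[Theorem~1]{GH15}. These are statements about algebraic groups over $\mathbb Q$. We do not use their enumeration of the other double cosets.

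To prove (D3), we work over $\overline F$. Identify weights with coweights so that roots have norm $(\beta,\beta)=2$. Then $\lambda$ has norm $8$. Conjugate the triple so that $f=\sum_{\beta\in\Pi}E_\beta$, where $\Pi$ is a base of a Levi subsystem of type $2A_2$ and $E_\beta$ is a root vector. The roots orthogonal to $\Pi$ form a second system of type $2A_2$.

We can now write a weight as $v=(v_1,v_2,v_3,v_4)$, where each $v_j$ is a weight of $A_2$ and $\Pi$ occupies the first two coordinates. Let $\rho$ be the sum of the fundamental weights of $A_2$. We may take $\eta=(-\rho,-\rho,0,0)$. The roots outside $4A_2$ have three coordinates of norm $2/3$ and one zero coordinate. For each position of the zero they form two sets of $27$. Each set is a product of three Weyl orbits of $A_2$.

For $v$ in the Weyl orbit of $\lambda$, let $x_v\in X$ be the torus fixed point with $\lambda_{x_v}=v$. The roots of $\fr n_{x_v}$ are those with $(\beta,v)>0$. Let $C$ be the rank four torus corresponding to the last two coordinates. It is a maximal torus of $H$.

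\begin{lemma}\label{fixed}
Every $C$-fixed point of $X^f$ is a point $x_v$ of one of the following types.
\begin{enumerate}
\item[(I)] We have $v_1=v_2=\rho$, and $v_3,v_4$ are roots.
\item[(II)] We have $\{v_1,v_2\}=\{\rho+\kappa,\rho\}$ for a fundamental weight $\kappa$, and $v_3,v_4$ have norm $2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer $L_\Pi$ of $C$ has simple roots $\Pi$. A $C$-fixed point $x$ lies in $L_\Pi x_v$ for some $v$ with $v_1,v_2$ dominant. If $x\in X^f$, then $f$ lies in the nilradical of the parabolic subalgebra $\fr p_x\cap\fr l_\Pi$. Since $f$ is regular in $\fr l_\Pi$, this is the standard Borel subalgebra. Hence $x=x_v$, and $v_1,v_2$ are regular.

The regular dominant weights of $A_2$ of norm less than $8$ are $\rho$ and the weights $\rho+\kappa$. Their norms are $2$ and $14/3$. The norms of weights of $A_2$ that do not exceed $4$ are $0$, $2/3$, $2$ and $8/3$. The equation $(v,v)=8$ leaves only the two stated types.
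\end{proof}

\begin{proposition}\label{connected}
The variety $X^f$ is connected. Thus the construction of Ginzburg and Hundley is a doubling datum.
\end{proposition}

\begin{proof}
Each connected component of $X^f$ contains a $C$-fixed point. The connected subgroup of type $2A_2$ attached to the last two coordinates centralizes $f$. Its Weyl group is transitive on the vectors of type (I). The points of type (I) therefore lie in one component.

Let $v$ have type (II). By symmetry, assume that $v=(\rho+\kappa,\rho,v_3,v_4)$. For $j=3,4$, choose a Weyl conjugate $\beta_j\ne v_j$ of $v_j$. Put $\beta:=(\kappa,0,\beta_3,\beta_4)$. The difference $v-\beta$ lies in the root lattice of $4A_2$, and $\beta$ has norm $2$. Thus $\beta$ is a root of $E_8$. We have $(v,\beta)=\frac53-\frac13-\frac13=1$. The reflection of $v$ in $\beta$ is therefore $v-\beta$, which has type (I).

Let $\beta'\in\Pi$ be the simple root dual to $\kappa$ in the first coordinate. Then $(\beta',\beta)=1$, and the other roots of $\Pi$ are orthogonal to $\beta$. Hence $\Ad(\exp tE_{-\beta})f-f$ is a multiple of $E_{\beta'-\beta}$. This vector lies in $\fr n_{x_v}$, because $(v,\beta'-\beta)=1$. The curve $\exp(tE_{-\beta})x_v$ therefore lies in $X^f$. Its closure joins $x_v$ to $x_{v-\beta}$.
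\end{proof}

\section{The boundary terms}\label{terms}

We again fix an arbitrary doubling datum. The results of this section hold both for a fixed $s\in\bbC$ and with coefficients in $\Lambda$.

\subsection{The contribution of one orbit}

We regard $I(\chi_s)$ as the space of sections of an equivariant line bundle on $X(F)$. The value $\phi(g)$ belongs to the fiber at $g^{-1}x_0$. The group $P_x$ acts on the fiber at $x$ by $(\chi_s\circ\lambda_x)\delta_{P_x}^{1/2}$. Let $W$ be a locally closed $R_1$-stable subset of $X(F)$. We write $J(W)$ for the twisted Jacquet module of the space of compactly supported sections over $W$. It is a representation of $G=G\times1$.

Let $W=R_1(F)x$. The sections over $W$ are compactly induced from the stabilizer of $x$. If $x$ is not relevant, then $J(W)=0$. If $x$ is relevant, integration against $\psi_U^{-1}$ over $U_x\backslash U$ gives an isomorphism
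\begin{equation}\label{orbitterm}
J(W)\simeq\ind_{G_{[x]}}^G\theta_x,\qquad
\theta_x:=(\chi_s\circ\lambda_x)\,\delta_{P_x}^{1/2}\,\bigl|\det(\Ad|_{\fr u_x})\bigr|^{-1}.
\end{equation}
The last factor is the Jacobian on $U_x\backslash U$, since $G$ acts on $\fr u$ with determinant one. No additive character occurs in $\theta_x$. Indeed, $G_{[x]}$ is trivial for $x\in X_0$, and Theorem~\ref{negligible} applies otherwise.

\begin{proposition}\label{exponents}
There is a finite set $\calA$ of triples $(a,k,m)$, where $a$ is a nontrivial cocharacter of $G$, $k$ is a nonzero integer and $m\in\frac12\mathbb Z$, with the following property. Let $x\in X(F)$ be relevant and outside $X_0$. Then there are $(a,k,m)\in\calA$, a parabolic $F$-subgroup $Q=LN$, and a conjugate $a'$ of $a$ central in $L$, such that $a'(\Gm)N\subset G_{[x]}$ and
\[
(\theta_x\delta_Q^{-1/2})(a'(t))=\chi_s(t)^k|t|^m\qquad(t\in F^\times).
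\]
\end{proposition}

\begin{proof}
In view of Theorem~\ref{negligible}, only finiteness needs proof. After translating $x$, we may use a fixed pair $T\subset B$ in the proof of that theorem. The torus $T'$ fixes a point of $Ux$, because the maximal tori of $UT'$ are conjugate. Moving $x$ within $Ux$ does not change the algebraic characters in (\ref{orbitterm}). We may therefore assume that $T'$ is the connected stabilizer of $x$ in $T$.

There are finitely many such tori. The character $\lambda_x|_{T'}$ is a weight of $T'$ on $V$. The determinant of $T'$ on $\fr u_x$ is a partial sum of its weights on $\fr u$. Both range over finite sets. Finally, $a$ and $Q$ can be chosen to depend only on $T'$ and $\lambda_x|_{T'}$.
\end{proof}

\subsection{The exponents for $G_2$}

\begin{proposition}\label{G2exponents}
For the datum in $E_8$, we may take $\calA=\{(\alpha,1,\frac12)\}$, where $\alpha$ is a short coroot.
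\end{proposition}

\begin{proof}
Let $\bfL$ be the centralizer of $\eta$. Its derived group has type $D_7$. Every $U$-orbit in $X$ contains a unique $\eta$-fixed point, and we take $x$ to be this point. Then $H_{[x]}=H_x$. Since $\fr p_x$ is graded, relevance means that $x\in X^f$.

Let $E$ be the connected component of $X^f\cap\bfL x$ containing $x$. It is projective and $H$-stable. It therefore contains a point $x_v$ as in Lemma~\ref{fixed}. The algebraic characters in (\ref{orbitterm}) can be computed over $\overline F$.

\emph{Type (II).} We have $(v,\eta)=-5$. This is the least value on the Weyl orbit of $\lambda$, because $(v,v)(\eta,\eta)=32<36$. Thus $x$ lies in the open orbit of $\bfL U$. In the standard coordinates, where $\eta$ is dominant, we may take $v=-\lambda$. The roots of $\fr u_{x_v}$ are then the seven positive roots that involve $\alpha_1$ and do not involve $\alpha_2$. Their sum is
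\[
7\alpha_1+6\alpha_3+5\alpha_4+4\alpha_5+3\alpha_6+2\alpha_7+\alpha_8=8\eta+5v.
\]
The weight $\eta$ is a character of $\bfL$, so it is trivial on $H$. Hence $H_x$ acts on $\det\fr u_x$ by $\lambda_x^5$. This gives $\theta_x=\chi_{s+7/2}\circ\lambda_x$.

Let $w\in V$ span the line fixed by $P_x$. It lies in the lowest $\eta$-eigenspace of $V$, which is a half-spin representation of $\bfL$. Let $V_7$ be the seven dimensional representation of $G$. The restriction of this eigenspace to $H$ is $(V_7\oplus\one)\boxtimes(V_7\oplus\one)$; see \cite[Section~2.2]{M20}. Apply Theorem~\ref{negligible}, and choose a Borel $F$-subgroup $B\subset Q$. The vector $w$ is fixed by $N$ and has nonzero weight for $a$. It therefore lies in $V_7^N\otimes(V_7\oplus\one)$.

Let $\alpha$ be the dominant short coroot, and let $Q_\alpha=L_\alpha N_\alpha$ be the Heisenberg parabolic subgroup that it defines. The space $V_7^N$ is either the highest weight line or the plane $V_7^{N_\alpha}$. This plane contains the highest weight line, and $\alpha$ acts on it with weight one. Thus $\alpha(\Gm)N_\alpha\subset G_{[x]}$ and $\langle\lambda_x,\alpha\rangle=1$. Since $\delta_{Q_\alpha}^{1/2}(\alpha(t))=|t|^3$, we obtain $k=1$ and $m=\frac12$.

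\emph{Type (I).} For a root $\beta$, put $p_j:=(\beta_j,v_j)$. Then $(\beta,\eta)=-p_1-p_2$ and $(\beta,v)=p_1+p_2+p_3+p_4$. On each set of $27$ roots from Section~\ref{E8}, the triple of numbers $p_j$ at the nonzero coordinates takes every value in $\{-1,0,1\}^3$ once.

The roots of $\fr u_{x_v}$ satisfy $p_1+p_2<0$ and $\sum p_j\ge0$. None of them lies in $4A_2$. Each of the following triples occurs twice for each listed support:
\[
\begin{array}{c|c}
\text{support}&\text{values of }p_j\text{ on the support}\\ \hline
\{1,2,3\},\ \{1,2,4\}&(-1,0,1),\ (0,-1,1)\\
\{1,3,4\},\ \{2,3,4\}&(-1,1,0),\ (-1,0,1),\ (-1,1,1).
\end{array}
\]
Thus $\fr u_{x_v}$ has dimension $20$ and lies in $\fr s_1$. The sum of $p_3$ over its roots is $12$.

The dimension of $\bfL x_v$ is the number of roots with $p_1+p_2=0$ and $p_3+p_4>0$. Six such roots lie in $4A_2$, and six have each of the four supports. Hence $\dim\bfL x_v=30$.

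The variety $X^f\cap\bfL x_v$ is the fiber over $f$ of the map
\[
\{(x',f')\in\bfL x_v\times\fr s_{-1}:\ f'\in\fr n_{x'}\}\longrightarrow\fr s_{-1}.
\]
The source is smooth and irreducible of dimension $30+\dim\fr s_{-1}-20$. The map is $\bfL$-equivariant, and $\bfL f$ is open in $\fr s_{-1}$. Thus $E$ is smooth and irreducible of dimension $10$.

The last two factors $A_2$ give a subgroup of maximal rank in $H$. They are therefore the long root subgroups $\SL_3$ of the two copies of $G$. So $v_3$ and $v_4$ are short coroots of these copies. Since $\eta$ centralizes $H$, the stabilizer $H_{x_v}$ is the product of the Heisenberg parabolic subgroups defined by $v_3$ and $v_4$. The orbit $Hx_v$ is closed of dimension $10$. Hence $E=Hx_v$.

It follows that $G_{[x]}$ is a Heisenberg parabolic subgroup. Choose a Borel $F$-subgroup $B\subset G_{[x]}$, and let $\widetilde\beta$ be the highest root of $G$. The characters of $G_{[x]}$ are the powers of $\widetilde\beta$. The two pairings with $v_3$ are $2$ and $12$, so $\lambda_x=\widetilde\beta$ and $\det(\Ad|_{\fr u_x})=\widetilde\beta^{\,6}$. The same holds with $v_4$ in place of $v_3$. Thus $\theta_x=\chi_{s+5/2}\circ\widetilde\beta$.

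Let $\alpha'$ be the positive short coroot of height two. Then $\langle\widetilde\beta,\alpha'\rangle=1$ and $\delta_B^{1/2}(\alpha'(t))=|t|^2$. With $Q=B$ and $a'=\alpha'$, we again obtain $k=1$ and $m=\frac12$.
\end{proof}

\subsection{An annihilator in the Bernstein center}

Let $\fr Z(G)$ be the Bernstein center. It is the ring of regular functions on the variety of cuspidal supports. It is also the ring of $G\times G$-endomorphisms of $C_c^\infty(G)$ \cite{BD84}. For a Levi subgroup $L$, pullback of functions gives a map $z\mapsto z_L$ from $\fr Z(G)$ to $\fr Z(L)$. The element $z$ acts on a representation induced from $L$ by the endomorphism induced from $z_L$ \cite[Section~2.4]{BDK86}. We let $\fr Z(G)\otimes\Lambda$ act on the modules $J(W)$ through $G\times1$.

\begin{lemma}\label{localization}
Let $W\subset X$ be a locally closed $R_1$-stable $F$-subvariety. There is an integer $n\ge1$ with the following property. If $z\in\fr Z(G)\otimes\Lambda$ annihilates $J(R_1(F)x)$ for every $x\in W(F)$, then $z^n$ annihilates $J(W(F))$.
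\end{lemma}

\begin{proof}
By Rosenlicht's theorem, $W$ has a finite filtration by closed $R_1$-stable $F$-subvarieties whose strata admit geometric quotients $W_i\to B_i$. The module $J(W_i(F))$ is a nondegenerate $C_c^\infty(B_i(F))$-module. Its stalks are the modules attached to the fibers of the quotient map; see \cite[Sections~1--2]{BZ76}.

Each fiber is a single geometric orbit. Its $F$-points are therefore a disjoint union of open $R_1(F)$-orbits. Hence $z$ annihilates every stalk, and so it annihilates $J(W_i(F))$. By exactness of $J_{U,\psi_U}$, we may take $n$ to be the number of strata.
\end{proof}

Put $\partial X_0:=\overline{X_0}\smallsetminus X_0$. By Proposition~\ref{moment}(a), there is no relevant point in $X\smallsetminus\overline{X_0}$. Lemma~\ref{localization} with $z=1$ shows that this open set contributes zero. The set $X_0(F)$ is a single $R_1(F)$-orbit, since the stabilizer $U_{x_0}$ is unipotent. Thus (\ref{orbitterm}) gives an exact sequence of $G\times G$-modules
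\begin{equation}\label{sequence}
0\longrightarrow C_c^\infty(G)\longrightarrow J(\chi_s)\longrightarrow J(\partial X_0(F))\longrightarrow0.
\end{equation}
The first term is the image of the sections that vanish on $\partial X_0(F)$. It is identified with $C_c^\infty(G)$ by the inner integral in (\ref{zeta}). The element $(g_1,g_2)$ sends $\Phi\in C_c^\infty(G)$ to the function $g\mapsto\Phi(g_2^{-1}gg_1)$.

We extend characters of $F^\times$ linearly to the group algebra $\bbC[F^\times]$. For $b\in\bbC[F^\times]$, define a function of the cuspidal support by
\begin{equation}\label{zb}
z_b(L,\tau):=\prod_{(a,k,m)\in\calA}\ \prod_{a'}\Bigl((\chi_s^k|\cdot|^m)(b)-(\omega_\tau\circ a')(b)\Bigr).
\end{equation}
Here $a'$ runs over the conjugates of $a$ that are central in $L$. Their number is at most the order of the Weyl group. The function (\ref{zb}) is invariant under conjugation and regular under unramified twists of $\tau$. Hence $z_b\in\fr Z(G)\otimes\Lambda$.

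\begin{proposition}\label{annihilator}
There is an integer $n$ such that $z_b^nJ(\chi_s)\subset C_c^\infty(G)$ for every $b\in\bbC[F^\times]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{localization}, it suffices to show that $z_b$ annihilates (\ref{orbitterm}) for every relevant $x\in\partial X_0(F)$. Choose $Q=LN$, $a'$, $k$ and $m$ as in Proposition~\ref{exponents}. Put $c:=\chi_s^k|\cdot|^m$. Every function $\Phi$ in (\ref{orbitterm}) is left $N$-invariant and satisfies
\[
\Phi(a'(t)g)=c(t)\,\delta_Q^{1/2}(a'(t))\,\Phi(g).
\]
Thus (\ref{orbitterm}) embeds in $\Ind_Q^G\Pi$, where $\Pi$ is the space of smooth functions on $L$ that transform by $c$ under $a'(F^\times)$.

The element $a'(b)$ belongs to $\fr Z(L)$ and acts on $\Pi$ by $c(b)$. The cocharacter $a'$ is central in every Levi subgroup of $L$. So $c(b)-a'(b)$ is one of the factors of $(z_b)_L$, and the remaining factors define an element of $\fr Z(L)\otimes\Lambda$. Hence $(z_b)_L$ annihilates $\Pi$, and $z_b$ annihilates $\Ind_Q^G\Pi$.
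\end{proof}

\section{The local identity and the functional equation}\label{local}

Let $\sigma$ be an irreducible representation of $G$. We write $z(\sigma^\vee)$ for the scalar by which $z\in\fr Z(G)\otimes\Lambda$ acts on $\sigma^\vee$. For any representation $\Pi$ of $G$, the dual of $(\Pi\otimes\sigma)_G$ is $\Hom_G(\Pi,\sigma^\vee)$. The action of $z$ on $\Pi$ therefore induces multiplication by $z(\sigma^\vee)$ on $(\Pi\otimes\sigma)_G$.

Let $(L,\tau)$ be the cuspidal support of $\sigma$. Let $\calB(\sigma,\chi)$ be the set of $q^{-s}$ such that
\[
\chi_s^k|\cdot|^m=\omega_\tau^{-1}\circ a'
\]
for some $(a,k,m)\in\calA$ and some conjugate $a'$ of $a$ central in $L$. This set is finite, because $k\ne0$. It is empty if $\sigma$ is supercuspidal. For the datum in $E_8$, it equals (\ref{badset}) by Proposition~\ref{G2exponents}, since the short coroots are stable under negation.

\subsection{The local identity}

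\begin{theorem}\label{identity}
For every doubling datum and every $q^{-s}\notin\calB(\sigma,\chi)$, the inclusion in (\ref{sequence}) induces an isomorphism $\sigma\simeq(J(\chi_s)\otimes\sigma)_{G\times1}$.
\end{theorem}

\begin{proof}
At the given $s$, each factor of $z_b(\sigma^\vee)$ is a nonzero linear function of $b$. Choose $b$ so that none of them vanishes, and put $z:=z_b^n$. Proposition~\ref{annihilator} gives maps
\[
C_c^\infty(G)\hookrightarrow J(\chi_s)\xrightarrow{\ z\ }C_c^\infty(G)\hookrightarrow J(\chi_s).
\]
Tensor with $\sigma$ and take coinvariants. The composite of any two consecutive maps becomes the nonzero scalar $z(\sigma^\vee)$. The inclusion therefore becomes an isomorphism. Finally, $\Phi\otimes v\mapsto\int_G\Phi(g)\sigma(g)v\,dg$ identifies $(C_c^\infty(G)\otimes\sigma)_{G\times1}$ with $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion follows from Theorem~\ref{identity} and Propositions~\ref{connected} and~\ref{G2exponents}. Since $\sigma$ is admissible, we have
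\[
\Hom_{G\times G}\bigl(J(\chi_s),\sigma^\vee\boxtimes\pi\bigr)\simeq\Hom_G\bigl((J(\chi_s)\otimes\sigma)_{G\times1},\pi\bigr);
\]
see \cite[Lemma~3.1]{H26}. Schur's lemma gives the second assertion.
\end{proof}

\subsection{The zeta integrals}

\begin{proposition}\label{rational}
For every doubling datum, the integral (\ref{zeta}) converges absolutely for $\operatorname{Re}s\gg0$. It is a rational function of $q^{-s}$ whose poles in $\bbC^\times$ lie in $\calB(\sigma,\chi)$.
\end{proposition}

\begin{proof}
Let $w\in V(F)$ span the line fixed by $P$, and fix a norm on $V(F)$. Since $X(F)$ is compact, there is a real constant $c$, depending only on $\chi$ and the datum, such that
\[
|\phi(g)|\ll\|g^{-1}w\|^{-\operatorname{Re}s-c}\qquad(g\in\bfS(F)).
\]
The stabilizer of $w$ in $R$ is $U_{x_0}\rtimes G^\Delta$. By Lemma~\ref{closed}, the map $r\mapsto r^{-1}w$ is a closed embedding of
\[
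U_{x_0}\backslash R_1\simeq(U_{x_0}\backslash U)\times G
\]
in $V$. Its image does not contain zero. Hence $\|r^{-1}w\|$ is bounded below, and every regular function on $U_{x_0}\backslash R_1$ is bounded by a multiple of a power of $\|r^{-1}w\|$. Volumes of balls and matrix coefficients of $\sigma$ grow at most polynomially. This proves convergence.

In the domain of convergence, $Z$ factors through $(J(\chi_s)\otimes\sigma)_{G\times1}$. Let $\Phi\in C_c^\infty(G)\otimes\Lambda$ be the result of applying $z_b^n$ to the class of $\phi$. Then
\begin{equation}\label{continuation}
z_b(\sigma^\vee)^n\,Z(\phi,v,v^\vee)=\int_G\Phi(g)\langle\sigma(g)v,v^\vee\rangle\,dg.
\end{equation}
The right hand side lies in $\Lambda$. At any point outside $\calB(\sigma,\chi)$, we can choose $b$ so that $z_b(\sigma^\vee)$ does not vanish.
\end{proof}

From now on, assume that $P$ is conjugate over $F$ to an opposite parabolic subgroup. This holds in $E_8$. The operator $M$ is rational in $q^{-s}$. Its composite with the standard operator in the other direction is a nonzero rational scalar \cite[Sections~IV.1 and~IV.3]{W03}. On $I(\chi_s^{-1})$, the integral $Z$ is defined by continuation from $\operatorname{Re}s\ll0$.

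\begin{theorem}\label{functional}
There is a nonzero rational function $\Gamma(s,\sigma,\chi)$ of $q^{-s}$ satisfying (\ref{FE}). It depends only on the cuspidal support of $\sigma$, and it is rational on each Bernstein component. The product $\Gamma(s,\sigma,\chi)\Gamma(-s,\sigma,\chi^{-1})$ is independent of $\sigma$.
\end{theorem}

\begin{proof}
After multiplying $M$ by a nonzero element of $\Lambda$, we may assume that it takes sections to sections. Put $z:=z_\varpi^n$. Let $z'$ be the corresponding element for $\chi_s^{-1}$. Since $k\ne0$ in (\ref{zb}), the scalars $z(\sigma^\vee)$ and $z'(\sigma^\vee)$ are nonzero elements of $\Lambda$ for every $\sigma$.

The operator $M$ induces a $G\times G$-map $J(\chi_s)\to J(\chi_s^{-1})$. By Proposition~\ref{annihilator}, $z'M$ restricts to a $G\times G$-endomorphism of $C_c^\infty(G)\otimes\Lambda$. Each Bernstein component of $C_c^\infty(G)$ is finitely generated under $G\times G$. On the component of $\sigma^\vee$, this endomorphism is therefore given by an element $y\in\fr Z(G)\otimes\Lambda$.

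We suppress $v$ and $v^\vee$ from the notation. For every $\phi\in J(\chi_s)$, we have $z\phi\in C_c^\infty(G)\otimes\Lambda$, and hence
\[
z'(\sigma^\vee)z(\sigma^\vee)Z(M\phi)=Z(z'Mz\phi)=Z(yz\phi)=y(\sigma^\vee)z(\sigma^\vee)Z(\phi).
\]
Thus (\ref{FE}) holds with $\Gamma(s,\sigma,\chi)=y(\sigma^\vee)/z'(\sigma^\vee)$. This formula gives the stated dependence on $\sigma$.

The functional $Z$ is nonzero on $C_c^\infty(G)$. Applying (\ref{FE}) twice shows that the product in the last assertion is the scalar given by the composite of the two intertwining operators. In particular, $\Gamma\ne0$.
\end{proof}

\section{Stability}\label{stability}

We keep the assumptions of Theorem~\ref{functional}. Define $\operatorname{pr}:X_0\to G$ by
\[
\operatorname{pr}\bigl((u(g,1))^{-1}x_0\bigr):=g.
\]
Its fibers are the $U$-orbits. It carries the action of $G^\Delta$ to conjugation. In particular, it sends every $G^\Delta$-fixed point to the center of $G$.

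\begin{lemma}\label{scaling}
The cocharacter $\eta$ preserves $X_0$. A change of $\psi$ multiplies $\Gamma(s,\sigma,\chi)$ by a factor independent of $\sigma$.
\end{lemma}

\begin{proof}
The element $\eta(t)$ normalizes $R$ and scales $\nu$ by $t$. It therefore permutes the relevant $R$-orbits. By Proposition~\ref{moment}(a), $X_0$ is the unique such orbit of maximal dimension. This proves the first assertion.

The point $\eta(t)^{-1}x_0$ is fixed by $G^\Delta$. Its image under $\operatorname{pr}$ lies in the finite center of $G$, so it equals $1$ by connectedness of $\Gm$. Hence $\eta(t)\in P(F)U(F)$ for $t\in F^\times$.

Put $\psi_t(y):=\psi(ty)$. A change of variables in $U$ now shows that the integral of $\eta(t)\phi$ formed with $\psi$ is a nonzero multiple of the integral of $\phi$ formed with $\psi_t$. The multiple depends only on $t$ and $\chi_s$. Since $M$ commutes with $\eta(t)$, the second assertion follows.
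\end{proof}

\begin{theorem}\label{stable}
Let $\sigma$ and $\sigma'$ be irreducible representations of $G$ with the same central character. If the conductor of $\chi$ is sufficiently large, then $\Gamma(s,\sigma,\chi)=\Gamma(s,\sigma',\chi)$.
\end{theorem}

\begin{proof}
Choose a compact open subgroup $K\subset G$ that fixes a nonzero vector in each representation. We construct one section $\phi$ for which both sides of (\ref{FE}) can be evaluated on $K$-fixed vectors.

Let $\xi_0$ be as in Proposition~\ref{moment}(c). Since $P$ is conjugate to its opposite, the semisimple orbit $\calT_1$ is stable under negation. There is therefore a unique $x_1\in X$ with
\begin{equation}\label{opposite}
\xi_0|_{\fr p_{x_1}}=-d\lambda_{x_1}.
\end{equation}
By uniqueness, $x_1$ is rational and fixed by $G^\Delta$. The translate of $(x_1,-\xi_0)$ by $\eta(-1)$ lies in $\calM$, and $\mu_1$ vanishes there. Proposition~\ref{moment}(d) and Lemma~\ref{scaling} give $x_1\in X_0$. The element $g_1:=\operatorname{pr}(x_1)$ is central in $G$. Choose a compact open neighborhood $\Omega$ of $x_1$ in $X(F)$ such that
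\[
\Omega\cap\partial X_0=\emptyset,\qquad\operatorname{pr}(\Omega\cap X_0)\subset g_1K.
\]

Choose a decomposition $\fr s=\fr p\oplus\fr c\oplus\fr r'$ over $F$, where $\fr r'$ is a complement to $\fr u_{x_0}$ in $\fr r_1$. Let $\fr L$ be a direct sum of lattices in the three summands, with $\xi_0(\fr L)\subset\mathcal O$. There is a constant $r_0$ such that the exponential converges on $\varpi^{r_0}\mathcal O$ and the following assertions hold for all large $r$.
\begin{enumerate}
\item[(i)] The set $K_r:=\exp(\varpi^r\fr L)$ is a group. The logarithm on $K_r$ is additive modulo $\varpi^{2r-r_0}\fr L$.
\item[(ii)] We have $PK_r\cap R_1=U_{x_0}\exp(\varpi^r\fr L\cap\fr r')$. The image of this set in $G$ lies in $K$.
\item[(iii)] For $x\in X(F)$ and $A\in\varpi^r\fr L\cap\fr p_x$, we have $d\lambda_x(A)\in\varpi^{r_0}\mathcal O$ and $\lambda_x(\exp A)=\exp(d\lambda_x(A))$.
\end{enumerate}
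Assertion (i) follows from the Campbell--Hausdorff formula. For (ii), write $K_r$ as the product of the exponentials of its three summands. The orbit $X_0(F)$ is a submanifold of $X(F)$ with tangent space $\fr r'$ at $x_0$. A small transversal in the direction of $\fr c$ therefore meets it only at $x_0$. Assertion (iii) holds uniformly in $x$ because $d\lambda_x(A)$ is an eigenvalue of $A$ on $V$.

Let $\psi_0$ be an additive character of conductor $\mathcal O$. Choose $c\in F^\times$ such that
\[
\chi(\exp y)=\psi_0(cy)\qquad(y\in\varpi^{r_0}\mathcal O).
\]
Let $-\ell$ be the valuation of $c$, and put $r:=\lceil(\ell+r_0)/2\rceil$. Both $r$ and $\ell-r$ tend to infinity with the conductor of $\chi$. By Lemma~\ref{scaling}, we may take $\psi(y)=\psi_0(cy)$.

By (i), the formula $\vartheta(\exp A):=\psi(\xi_0(A))$ defines a character of $K_r$. By (iii), it agrees with $\chi\circ\lambda$ on $K_r\cap P$. Let $\phi$ be the section supported on $PK_r$ that equals $\vartheta$ on $K_r$. Since $\xi_0|_{\fr r}=d\nu$, the function $\phi\cdot(\psi\circ\nu)^{-1}$ on $R_1$ is the characteristic function of the set in (ii). For a $K$-fixed vector $v$, we obtain
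\begin{equation}\label{right}
Z(\phi,v,v^\vee)=C_0\langle v,v^\vee\rangle,
\end{equation}
where $C_0>0$ is independent of the representation.

The section $M\phi$ also transforms by $\vartheta$ under $K_r$. Suppose that it is nonzero at $x\in X(F)$. Then $\vartheta$ agrees with $\chi^{-1}\circ\lambda_x$ on $K_r\cap P_x$. By (iii), this implies
\[
(\xi_0+d\lambda_x)(\fr L\cap\fr p_x)\subset\varpi^{\ell-r}\mathcal O.
\]
The norm of the linear form $\xi_0+d\lambda_x$ on $\fr p_x$ is a continuous function on the compact space $X(F)$. By (\ref{opposite}), its only zero is $x_1$. Thus $M\phi$ is supported in $\Omega$ when $\ell-r$ is large.

The integral of $M\phi$ is then taken over a compact set on which $g\in g_1K$. Hence
\begin{equation}\label{left}
Z(M\phi,v,v^\vee)=C_1(s)\,\omega_\sigma(g_1)\langle v,v^\vee\rangle,
\end{equation}
where $C_1(s)$ is independent of the representation. Equations (\ref{right}) and (\ref{left}) apply to both $\sigma$ and $\sigma'$. This proves the theorem.
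\end{proof}

\begin{proof}[Proof of Theorem~\ref{gamma}]
Propositions~\ref{connected}, \ref{G2exponents} and~\ref{rational} and Theorem~\ref{functional} give the assertions preceding (\ref{gammadef}). Theorem~\ref{functional} also gives (a). Together with the corresponding identity for Tate's factors, it gives (b).

The center of $G_2$ is trivial. For (d), apply Theorem~\ref{stable} with $\sigma'=\one$. For ramified $\chi$, the product in (\ref{gammadef}) equals $\epsilon(s,\chi,\psi)^7$.

For (c), we may take $\chi=1$ after a shift of $s$. By (a), we may take $\sigma$ to be spherical. By Lemma~\ref{scaling}, both sides transform in the same way under a change of $\psi$. We may therefore take $\psi$ to be unramified. For the normalized spherical data, \cite[Theorem~2]{GH15} gives
\begin{equation}\label{unramified}
Z(\phi^\circ,v^\circ,v^{\vee\circ})=\frac{L(s+\frac12,\sigma,\mathrm{St})}{N(s)},
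\end{equation}
where $N(s)$ is a product of local zeta factors independent of $\sigma$. (The variable of \cite{GH15} is $\frac12+\frac{s}{17}$. The arXiv version does not display the shift in the argument of $L$. The shift in (\ref{unramified}) is the only one compatible with the poles allowed by Proposition~\ref{rational}.)

The operator $M$ takes the spherical section to a scalar multiple of the spherical section. Thus $\Gamma(s,\sigma,1)$ equals
\[
L(\tfrac12-s,\sigma,\mathrm{St})\big/L(\tfrac12+s,\sigma,\mathrm{St})
\]
up to a factor independent of $\sigma$. Since $L(s,\one,\mathrm{St})=\prod_{j=-3}^3(1-q^{-s-j})^{-1}$, assertion (c) follows from (\ref{gammadef}).
\end{proof}

\begin{remark}\label{sharp}
Let $\sigma$ be spherical with Satake parameter in general position. Then (\ref{unramified}) has a pole at each of the six points of $\calB(\sigma,1)$. At such a point, the leading Laurent coefficient of $Z$ is a nonzero functional on $(J(\chi_s)\otimes\sigma)_{G\times1}$. It vanishes on the image of $C_c^\infty(G)\otimes\sigma$. The map in Theorem~\ref{main} is therefore not surjective there.
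\end{remark}

\end{document}
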